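\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{^{\mathrm{Fr}}}
\newcommand{\PP}{\mathbb P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Homomorphisms between Weyl modules for $\SL_3(k)$]
{Homomorphisms between Weyl modules for $\SL_3(k)$: a short proof and a closed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Parker classified the homomorphisms between Weyl modules for
$\SL_3(k)$ in odd characteristic, and proved that no Hom-space has
dimension greater than one. We give a short proof, valid in every
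positive characteristic, which uses no induction. It yields the
classification in closed form: a few inequalities decide whether a
non-zero map exists, and a single formula gives the map.
\end{abstract}
\maketitle

\section{Introduction}

The Weyl modules $\Delta(\lambda)$ of a reductive group in
characteristic $p>0$, and their duals $\nabla(\lambda)$, are easy to
construct, but the maps between them are hard to determine. In type
$A$, Carter and Lusztig \cite{CL} and Carter and Payne \cite{CPay}
found non-zero maps for certain pairs of weights related by one
reflection. These do not account for everything, and Dodge
\cite{Dodge} has shown that the Hom-spaces can be arbitrarily large
when the rank is allowed to grow.

For $\SL_3$ and $p\geq3$ the problem was solved by Cox and Parker
\cite{CP}. They proved that each Hom-space has dimension at most one,
and gave a recursive description of the non-zero ones. The two
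statements are established together in a long induction, which uses
translation functors, the structure of $p$-filtrations and of
symmetric powers, an analysis of many alcove configurations, and a
gluing construction for certain exceptional maps. The case $p=2$ was
recently settled by Maliakas and Stergiopoulou \cite{MS}. They write
the Hom-space as the common kernel of two matrices of binomial
coefficients, and compute it by a recursion that depends on the
parities of the weights.

In this paper we prove the dimension bound and the classification for
all $p$ at once (Theorem \ref{main}). A map
$\nabla(\lambda)\to\nabla(\mu)$ amounts to a linear form on the
$\mu$-weight space of $\nabla(\lambda)$ that is invariant under two
root subgroups. Our main observation is that \emph{one} of these
subgroups, correctly chosen, already determines the form up to a
scalar. On a monomial basis its values must be the reciprocals of a run
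of consecutive integers, multiplied by a power of $p$ and reduced
modulo $p$. This gives the dimension bound immediately, and leaves a
single explicit candidate to be tested. The only representation theory
needed is Frobenius reciprocity and the description of
$\nabla(\lambda)$ by polynomials.

The translation of such questions into binomial congruences is
classical; see \cite{CL,CPay,James}. It is also the starting point of
\cite{MS}, the closest work to ours in method, although a different
basis is used there. Our basis is well known: up to signs it is dual
to Lusztig's canonical basis in type $A_2$ \cite{Lus}. Maximal vectors
in Weyl modules of this type were studied by explicit calculation with
divided powers by Xi \cite{Xi}. We have not found the observation
above, or the resulting non-recursive criterion, in earlier work.

After the preliminaries we state the theorem in Section
\ref{strategy}. The dimension bound is proved in Section \ref{dims},
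and the classification in Sections \ref{homsI} and \ref{homsII}. The
later sections are not needed for the proof. Section \ref{families}
recovers from our criterion a division of the maps into Carter--Payne
composites, twisted maps and exceptional maps, as in \cite{CP}. We
end with some examples and the consequence for Specht modules.

\section{Preliminaries}\label{prelim}

Let $G=\SL_3(k)$, with $k$ algebraically closed of characteristic
$p>0$. Let $B$ be the group of lower triangular matrices in $G$. Its
unipotent radical $U$ is generated by the elements $u_1(t)=1+tE_{21}$
and $u_2(t)=1+tE_{32}$ with $t\in k$. We write weights in the basis of
fundamental weights, so the simple roots are $\alpha_1=(2,-1)$ and
$\alpha_2=(-1,2)$. For dominant $\lambda$ put
$\nabla(\lambda)=\ind_B^Gk_\lambda$, and let $\Delta(\lambda)$ be its
contravariant dual. Duality and Frobenius reciprocity
\cite[I, 3.4]{Jan} give
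\begin{equation}\label{frob}
\Hom_G(\Delta(\mu),\Delta(\lambda))\cong
\Hom_G(\nabla(\lambda),\nabla(\mu))\cong\Hom_B(\nabla(\lambda),k_\mu).
\end{equation}
By a \emph{form} we mean a linear map $\phi:\nabla(\lambda)\to k$
that vanishes on all weight spaces other than that of weight $\mu$.
The last space in \eqref{frob} consists of the $U$-invariant forms.
The homomorphism attached to such a form $\phi$ sends
$f\in\nabla(\lambda)$ to the function $g\mapsto\phi(g^{-1}f)$.

If $f$ has weight $\nu$ then $u_j(t)f=f+\sum_{m\geq1}t^mf_m$, with
$f_m$ of weight $\nu-m\alpha_j$. So a form $\phi$ is $u_j$-invariant
(that is, invariant under all $u_j(t)$) if and only if
\begin{equation}\label{test}
\phi(u_j(t)f)=0\quad\text{for all $t$, all $m\geq1$ and all $f$ of
weight $\mu+m\alpha_j$.}
\end{equation}

Let $x_1,x_2,x_3$ be the standard basis of the natural module, let
$y_1,-y_2,y_3$ be the dual basis, and put
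$$R=k[x_1,x_2,x_3,y_1,y_2,y_3]/(\Theta),\qquad
\Theta=x_1y_1-x_2y_2+x_3y_3.$$
It is standard that $\nabla(a,b)$ is the part of $R$ of degree $a$ in
the $x_j$ and degree $b$ in the $y_j$. (Indeed, $G/B$ is the divisor
$\Theta=0$ in $\PP^2\times\PP^2$, the module $\nabla(a,b)$ is the space
of sections of $\mathcal O(a,b)$ on it, and
$H^1(\PP^2\times\PP^2,\mathcal O(a-1,b-1))=0$.) We have
\begin{align*}
u_1(t)&:\ x_1\mapsto x_1+tx_2,\quad y_2\mapsto y_2+ty_1,\\
u_2(t)&:\ x_2\mapsto x_2+tx_3,\quad y_3\mapsto y_3+ty_2,
\end{align*}
the other variables being fixed. The monomials not divisible by
$x_2y_2$ form a basis of $R$, and we call them \emph{basic}. The
substitution $y_2=(x_1y_1+x_3y_3)/x_2$ embeds the domain $R$ in
$$R'=k[x_1,x_2^{\pm1},x_3,y_1,y_3].$$
The automorphism $\sigma:x_j\leftrightarrow y_{4-j}$ of $R$
interchanges $u_1(t)$ with $u_2(t)$, and swaps the two coordinates of
each weight.

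For an integer $N\geq1$, let $[N]$ denote the largest power of $p$
dividing $N$. We count $1$ as a power of $p$. Binomial coefficients
are read in $k$ unless we say otherwise. The following facts are
familiar (compare \cite[Corollary 22.5]{James}).

\begin{lemma}\label{binom}
Let $Q$ be a power of $p$ dividing $N\geq 1$.
\begin{enumerate}
\item[(i)] We have $\binom{N+m-1}{m}=0$ for $0<m<Q$, and
$\binom{N+Q-1}{Q}=N/Q$. In particular, the least $m\geq1$ with
$\binom{N+m-1}{m}\neq0$ is $[N]$.
\item[(ii)] We have $\binom{N+j}{m}=\binom jm$ for $j\geq0$ and
$0\leq m<Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare coefficients in the identities $(1-t)^{-N}=(1-t^Q)^{-N/Q}$ and
$(1+t)^{N+j}=(1+t^Q)^{N/Q}(1+t)^j$ in $k[[t]]$.
\end{proof}

\section{Statement and strategy}\label{strategy}

Fix dominant weights $\lambda=(a,b)$ and $\mu$. There are no non-zero
forms unless
$$\mu=\lambda-r\alpha_1-s\alpha_2=(a-2r+s,\ b+r-2s)$$
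for some integers $r,s\geq0$. The symmetry $\sigma$ interchanges
$(a,r)$ with $(b,s)$, so \emph{we may and do assume that $r\geq s$}.
As $\mu$ is dominant we then have $a\geq r$. Put
$$d=r-s,\qquad n=\min(s,b),\qquad N_i=a+1-r+i,\qquad M_i=b+1-i$$
for $0\leq i\leq n$. All the $N_i$ and $M_i$ are positive. If $d=0$
then the dominance of $\mu$ also gives $b\geq r$, so that $n=r$.

A monomial in $\nabla(\lambda)$ has weight $\mu$ precisely when the
exponents of $x_1,x_2,x_3$ exceed those of $y_1,y_2,y_3$ by $a-r$,
$d$, $s-b$ respectively. Hence the $\mu$-weight space has basis
$$v_i=(-1)^i\,x_1^{a-r+i}x_2^{d}x_3^{s-i}y_1^iy_3^{b-i}
\qquad(0\leq i\leq n).$$
Let $\delta_0,\dots,\delta_n$ be the dual basis of the space of forms,
and define
$$\omega=\sum_{i=0}^n\frac{q}{N_i}\,\delta_i,
\qquad\text{where } q=\max_{0\leq i\leq n}[N_i].$$
In lowest terms $q/N_i$ has denominator prime to $p$, so it may be
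read in $k$. It is non-zero there exactly when $q$ divides $N_i$. In
particular $\omega\neq0$.

\begin{theorem}\label{main}
The space $\Hom_G(\Delta(\mu),\Delta(\lambda))\cong
\Hom_G(\nabla(\lambda),\nabla(\mu))$ has dimension at most one. It is
non-zero if and only if either there is an index $0\leq i\leq n$ with
\begin{gather}
i<[M_i],\qquad s-i<[M_i+d],\label{C1}\\
d+\max(i,n-i)<[N_i],\label{C2}
\end{gather}
or
\begin{equation}\label{C3}
r=s<[a+b+2-r].
\end{equation}
When non-zero, it is spanned by the homomorphism attached to $\omega$.
\end{theorem}

We first show that every $u_1$-invariant form is a multiple of
$\omega$. It then remains to decide when $\omega$ is $U$-invariant.
If $\omega$ has only one non-zero coordinate this leads to \eqref{C1}
and \eqref{C2}, and otherwise it leads to \eqref{C3}.

\section{The dimension bound}\label{dims}

Let $P$ be the space of polynomials in $k[z]$ of degree at most $n$.
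Let $P_e$ be the subspace of those divisible by $(1-z)^e$, with $P_e=P$
for $e\leq0$. For a form $\phi$ and $m\geq1$, define a linear map
$$\phi_m:P\to k,\qquad z^i\mapsto\binom{N_i+m-1}{m}\phi(v_i).$$

\begin{lemma}\label{u1}
A form $\phi$ is $u_1$-invariant if and only if $\phi_m$ vanishes on
$P_{m-d}$ for every $m\geq1$.
\end{lemma}

\begin{proof}
Fix $m\geq1$ and put $e=\max(m-d,0)$. The basic monomials of weight
$\mu+m\alpha_1$ in $\nabla(\lambda)$ are
$$x_1^{a-r+m+h}x_2^{d-m+e}x_3^{s-e-h}y_1^hy_2^ey_3^{b-e-h}
\qquad(0\leq h\leq n-e).$$
Embed $P$ in $R'$ by $z^i\mapsto(x_1/x_2)^mv_i$. On substituting for
$y_2$, the displayed monomial becomes the image of $(-z)^h(1-z)^e$.
So this weight space is the image of $P_{m-d}$. The action of $u_1(t)$
extends to $R'$ as the substitution $x_1\mapsto x_1+tx_2$. Since $x_1$
has exponent $N_i+m-1$ in $(x_1/x_2)^mv_i$, the component of weight
$\mu$ in the image of this element under $u_1(t)$ is
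$\binom{N_i+m-1}{m}t^mv_i$. Now apply \eqref{test}.
\end{proof}

\begin{proposition}\label{unique}
Let $\phi$ be a non-zero $u_1$-invariant form. Then $\phi$ is a
multiple of $\omega$. If $d>0$ then it is also a multiple of some
$\delta_i$.
\end{proposition}

\begin{proof}
Let $Q$ be the least value of $[N_i]$ among the $i$ with
$\phi(v_i)\neq0$, and let $I$ be the set of $0\leq i\leq n$ for which
$Q$ divides $N_i$. As the $N_i$ are consecutive integers, $I$ is an
arithmetic progression with difference $Q$. We have $\phi(v_i)=0$ for
$i\notin I$, so Lemma \ref{binom}(i) gives
$$\phi_Q(z^i)=\begin{cases}(N_i/Q)\,\phi(v_i)&\text{if }i\in I,\\
0&\text{otherwise.}\end{cases}$$
By the choice of $Q$ these values are not all zero.

By Lemma \ref{u1}, $\phi_Q$ vanishes on $P_{Q-d}$. Since $d\geq0$,
this space contains $z^i(1-z)^Q=z^i-z^{i+Q}$ for $0\leq i\leq n-Q$.
Therefore $(N_i/Q)\phi(v_i)$ has the same value $\gamma\neq0$ for all
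$i\in I$. It follows that no $N_i$ is divisible by $pQ$. Thus $Q=q$
and $\phi=\gamma\omega$.

Suppose that $d>0$ and $|I|>1$. Then $n\geq Q$, so $P_{Q-d}$ contains
$(1-z)^{Q-1}=1+z+\dots+z^{Q-1}$. Exactly one of $0,\dots,Q-1$ lies in
$I$, so $\phi_Q$ sends this polynomial to $\gamma\neq0$, a
contradiction.
\end{proof}

By \eqref{frob}, this proves the first and last assertions of Theorem
\ref{main}.

\section{Existence of homomorphisms I: coordinate forms}\label{homsI}

\begin{proposition}\label{delta}
The form $\delta_i$ is $U$-invariant if and only if \eqref{C1} and
\eqref{C2} hold.
\end{proposition}

\begin{proof}
We first show that $u_2$-invariance is equivalent to \eqref{C1}. The
basic monomials of weight $\mu+m\alpha_2$ in $\nabla(\lambda)$ are
$$f=x_1^{a-r+h}x_2^{d+m}x_3^{s-m-h}y_1^hy_3^{b-h}
\qquad(0\leq h\leq\min(s-m,b)).$$
Put $X=x_2+tx_3$. In $R'$ we have $u_2(t)x_2=X$ and
$u_2(t)y_3=(Xy_3+tx_1y_1)/x_2$. To obtain $v_i$ when expanding
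$u_2(t)f$, we must choose the term $tx_1y_1$ exactly $j=i-h$ times.
We must then choose $tx_3$ exactly $l=m-j$ times from the resulting
power $X^{d+m+b-i}$. So $\delta_i(u_2(t)f)$ is zero unless $j,l\geq0$,
in which case it equals
$$\pm\, t^m\binom{M_i+j-1}{j}\binom{M_i+d+j+l-1}{l}.$$
As $m\geq1$ and $h$ vary, $(j,l)$ runs over all pairs other than
$(0,0)$ with $0\leq j\leq i$ and $0\leq l\leq s-i$. By Lemma
\ref{binom}(i), the products with $l=0$ all vanish if and only if
$i<[M_i]$, and then so do all those with $j>0$. Those with $j=0$ all
vanish if and only if $s-i<[M_i+d]$. This gives \eqref{C1}.

We now assume \eqref{C1}, and show that $u_1$-invariance is equivalent
to \eqref{C2}. Put $e=[N_i]-d$. The map $(\delta_i)_m$ takes the
coefficient of $z^i$ and multiplies it by $\binom{N_i+m-1}{m}$. This
scalar is first non-zero at $m=[N_i]$, and the spaces $P_{m-d}$
decrease as $m$ grows. So by Lemma \ref{u1}, $\delta_i$ is
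$u_1$-invariant if and only if $z^i$ has coefficient zero in every
element of $P_e$. As $P_e$ is spanned by powers of $1-z$, this says
that
\begin{equation}\label{vanish}
\binom ji=0\quad\text{whenever }\max(e,0)\leq j\leq n.
\end{equation}
Condition \eqref{C2} says that $e>i$ and $e>n-i$. Condition
\eqref{vanish} also forces $e>i$, since $\binom ii=1$. So we may
assume that $e>i$.

We claim that $[e]>i$ or $[e]>s-i$. If $d=0$ then $[e]=e>i$. If
$d>0$ then $0<d<[N_i]$, so $[e]=[d]\geq\min([M_i],[M_i+d])$, and the
claim follows from \eqref{C1}.

Suppose that $[e]>i$. For $j\geq e$, Lemma \ref{binom}(ii) gives
$\binom ji=\binom{j-e}{i}$, which is $0$ for $j<e+i$ and $1$ for
$j=e+i$. So \eqref{vanish} is equivalent to $n<e+i$, and hence to
\eqref{C2}.

Suppose that $[e]>s-i$. Then $e>n-i$, so \eqref{C2} holds. For
$e\leq j\leq n$ we have $j-e<j-i<[e]$, and Lemma \ref{binom}(ii) gives
$\binom{j}{j-i}=\binom{j-e}{j-i}=0$. So \eqref{vanish} holds as well.
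\end{proof}

\section{Existence of homomorphisms II: the highest root}\label{homsII}

\begin{proposition}\label{highest}
Suppose that $d=0$. If \eqref{C3} holds then $\omega$ is
$U$-invariant. Conversely, if $\omega$ is $U$-invariant and has at
least two non-zero coordinates then \eqref{C3} holds.
\end{proposition}

\begin{proof}
Here $n=r$, and $N_i+M_i=S$ for all $i$, where $S=a+b+2-r$.

The value $\omega_m(z^i)$ is the image in $k$ of the $p$-integral
rational number
$$\frac q{N_i}\binom{N_i+m-1}{m}=\frac{q}{m!}(N_i+1)\cdots(N_i+m-1).$$
Over $\mathbb Q$ this is a polynomial in $i$ of degree $m-1$, so its
$m$th differences vanish. Reducing modulo $p$, we find that $\omega_m$
kills $z^h(1-z)^m$ for $0\leq h\leq n-m$. By Lemma \ref{u1} and
Proposition \ref{unique}, the $u_1$-invariant forms are therefore
exactly the multiples of $\omega$.

The symmetry $\sigma$ sends $v_i$ to $(-1)^r$ times the basis vector
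with index $r-i$ in $\nabla(b,a)$. Applying the previous paragraph to
that module, we see that the $u_2$-invariant forms on $\nabla(a,b)$
are exactly the multiples of
$$\omega'=\sum_{i=0}^r\frac{q'}{M_i}\,\delta_i,
\qquad\text{where }q'=\max_{0\leq i\leq r}[M_i].$$
Hence $\omega$ is $U$-invariant if and only if it is proportional to
$\omega'$.

Suppose that $r<[S]$, and note that $M_i\equiv-N_i$ modulo $[S]$. If
$[S]$ divides some $N_i$ then this index $i$ is unique, and both
$\omega$ and $\omega'$ are non-zero multiples of $\delta_i$. Otherwise
$[M_i]=[N_i]<[S]$ for all $i$. Then $q'=q$ and $pq$ divides $S$, so
$\omega'=-\omega$.

Conversely, suppose that $\omega$ and $\omega'$ are proportional and
have at least two non-zero coordinates. Their common support is a
progression with difference $q$, and also one with difference $q'$, so
$q=q'$. Choose $i$ and $i+q$ in the support, and put $\xi=N_i/q$ and
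$\eta=M_i/q$. Proportionality gives $\xi(\eta-1)=(\xi+1)\eta$ in $k$,
that is, $\xi+\eta=0$. So $pq$ divides $S$. None of the consecutive
integers $N_0,\dots,N_r$ is divisible by $pq$, and hence
$r<pq\leq[S]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{frob} and Proposition \ref{unique}, the Hom-space is zero or
is spanned by $\omega$. Suppose that it is non-zero. If $\omega$ is a
multiple of some $\delta_i$, then \eqref{C1} and \eqref{C2} hold by
Proposition \ref{delta}. If not, then $d=0$ by Proposition
\ref{unique}, and \eqref{C3} holds by Proposition \ref{highest}.
Conversely, under either of the stated conditions, Proposition
\ref{delta} or \ref{highest} supplies a non-zero $U$-invariant form.
\end{proof}

\section{Carter--Payne composites, twisted maps and exceptional maps}
\label{families}

The classification is now complete. In this section we explain how the
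kinds of map that occur in \cite{CP} appear in it.

Regard $\Delta(\lambda)$ as the linear dual of $\nabla(\lambda)$, with
$(g\phi)(f)=\phi(g^{\mathrm T}f)$. A $U$-invariant form is then the
image of a highest weight vector under the corresponding map
$\Delta(\mu)\to\Delta(\lambda)$. As highest weight vector $w_\lambda$
of $\Delta(\lambda)$ we take evaluation at $x=(1,0,0)$, $y=(0,0,1)$.
Define the divided power operators by $u_j(t)=\sum_mt^mF_j^{(m)}$. The
vector $u_2(t_1)u_1(t_2)u_2(t_3)w_\lambda$ is evaluation at
$x=(1,t_2,t_1t_2)$, $y=(t_2t_3,t_1+t_3,1)$, and so sends $v_i$ to
$(-1)^it_1^{s-i}t_2^rt_3^i$. Comparing coefficients gives
\begin{equation}\label{monomial}
\delta_i=(-1)^iF_2^{(s-i)}F_1^{(r)}F_2^{(i)}w_\lambda.
\end{equation}

A \emph{Carter--Payne map} is a non-zero map for which
$\mu=\lambda-m\alpha$, where $\alpha$ is a positive root and
$0\leq m<[\langle\lambda+\rho,\alpha^\vee\rangle-m]$, with
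$\rho=(1,1)$. For $\alpha=\alpha_1+\alpha_2$ this is condition
\eqref{C3}. For $\alpha=\alpha_j$ the map is given by
$F_j^{(m)}w_\lambda$, by the case $s=0$ of \eqref{monomial} and
symmetry. Below, $L(\nu)$ is the simple module of highest weight
$\nu$, and $\mathrm{Fr}$ denotes the Frobenius twist.

\begin{proposition}\label{three}
Suppose that $i$ satisfies \eqref{C1} and \eqref{C2}. Then at least
one of the following holds for the map attached to $\delta_i$.
\begin{enumerate}
\item[(i)] We have $r<[N_i]$, and the map is a composite of three
Carter--Payne maps.
\item[(ii)] The prime $p$ divides $N_i$, $M_i$ and $d$, and the map is
twisted: it factors as
$$\nabla(\lambda)\to L(\nu)\otimes\nabla(\bar\lambda)\Fr
\xrightarrow{\ 1\otimes\psi\Fr\ }
L(\nu)\otimes\nabla(\bar\mu)\Fr\to\nabla(\mu)$$
for some $\psi:\nabla(\bar\lambda)\to\nabla(\bar\mu)$. Here
$\bar\lambda+\rho=\lfloor(\lambda+\rho)/p\rfloor$, and
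$\mu=\nu+p\bar\mu$ with $\nu$ a $p$-restricted weight.
\item[(iii)] We have $i=0$ and $d+b<[N_0]\leq r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $r<[N_i]$. This inequality and the two in \eqref{C1} are
the Carter--Payne conditions for the successive pairs in the sequence
$$\lambda,\qquad\lambda-i\alpha_2,\qquad\lambda-i\alpha_2-r\alpha_1,
\qquad\mu.$$
The two middle weights are dominant because $i<M_i$ and $r<N_i$. Now
(i) follows from \eqref{monomial}.

Suppose instead that $r\geq[N_i]$. By \eqref{C2} we have
$\max(i,n-i)<s$, so $p$ divides $M_i+d$ by \eqref{C1}. Also $p$
divides $N_i$, since otherwise \eqref{C2} would give $d=n=0$, and so
$r=0$. If $p$ does not divide $M_i$ then $i=0$ by \eqref{C1}. In that
case $n<s$, so $n=b$ and (iii) holds.

It remains to construct the factorisation when $p$ divides $N_i$,
$M_i$ and $d$. Write
$$d=p\bar d,\qquad i=p\bar\imath+j,\qquad
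s-i=p(\bar s-\bar\imath)+l\qquad(0\leq j,l<p).$$
Then $\lambda+\rho=p(\bar\lambda+\rho)+(l,j)$, while
$\nu=(p-1-j,\,p-1-l)$ and
$\bar\mu=\bar\lambda-(\bar d+\bar s)\alpha_1-\bar s\alpha_2$. Using
bars for the data attached to $(\bar\lambda,\bar\mu)$, we have
$\bar N_{\bar\imath}=N_i/p$ and $\bar M_{\bar\imath}=M_i/p$. Dividing
\eqref{C1} and \eqref{C2} by $p$ shows that $\bar\imath$ satisfies the
same conditions for this pair. Let $\psi$ be the map attached to
$\bar\delta_{\bar\imath}$.

Let $\kappa$ be the linear operator on the polynomial ring in our six
variables that sends the monomial with exponent vector
$(p-1,\dots,p-1)+p\beta$ to that with exponent vector $\beta$, and
kills all other monomials. This is the Cartier operator, written using
the standard volume form (see \cite[Section 1.3]{BK}). As $G$
preserves that form, $\kappa$ is a $G$-map to the Frobenius twist of
the polynomial ring. Since $\kappa(\Theta^pf)=\Theta\kappa(f)$, the
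formula $C(f)=\kappa(\Theta^{p-1}f)$ defines a $G$-map $R\to R\Fr$.

Identify $L(\nu)^*$ with the socle of $\nabla(p-1-l,p-1-j)\subset R$.
Its lowest weight vector is $f_0=x_3^{p-1-l}y_1^{p-1-j}$.
Multiplication followed by $C$ maps $\nabla(\lambda)\otimes L(\nu)^*$
to $\nabla(\bar\lambda)\Fr$, and this gives the first arrow in (ii).
The last arrow is $f\otimes f'\mapsto f\cdot f'(x^p,y^p)$. Up to a
non-zero scalar, the form attached to the composite is
$f\mapsto\bar\delta_{\bar\imath}(C(ff_0))$. As $v_hf_0$ does not
involve $y_2$, only the term $(x_2y_2)^{p-1}$ of $\Theta^{p-1}$
contributes to $C(v_hf_0)$. So $C(v_hf_0)=\pm\bar v_{\bar h}$ if
$h=p\bar h+j$ for an integer $\bar h$, and $C(v_hf_0)=0$ otherwise.
The form is therefore $\pm\delta_i$, as required.
\end{proof}

The maps that are neither Carter--Payne composites nor twisted are the
reason for the gluing construction in \cite[Section 9]{CP}. Up to
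symmetry they all fall under (iii), so by \eqref{monomial} they are
given simply by the vectors $F_2^{(s)}F_1^{(r)}w_\lambda$.

\section{Examples}

Let $p=3$ and $\lambda=(33,6)$. For $r\geq s$ the inequality
$i<[7-i]$ leaves only $i=0$ and $i=1$. Theorem \ref{main} gives
non-zero maps $\nabla(\lambda)\to\nabla(\mu)$ for the following
thirteen weights $\mu$.
$$\begin{array}{l|l}
r>s,\ i=0&(31,7),\ (19,13),\ (21,9),\ (24,3)\\
r>s,\ i=1&(30,6),\ (18,12),\ (19,10),\ (22,4)\\
r=s&(33,6),\ (31,4),\ (28,1)\\
r<s&(34,4),\ (33,3)
\end{array}$$
This is the list in \cite[Section 10]{CP}, except that the arXiv
version prints $(24,4)$ for $(24,3)$. That is a misprint, since
$(33,6)-(24,4)$ is not in the root lattice.

Again for $p=3$, the pair $\lambda=(6,0)$, $\mu=(0,0)$ has $r=4$,
$s=2$ and $i=0$. It falls under Proposition \ref{three}(iii), and the
map takes the coefficient of $x_1^2x_2^2x_3^2$ in a sextic.

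Finally let $p=5$ and $\lambda=(32,23)$. For $\mu=(15,21)$ we have
$(r,s)=(12,7)$, and $i=4$ satisfies \eqref{C1} and \eqref{C2}. For
$\mu=(21,15)$ we have $(r,s)=(10,9)$. Here \eqref{C2} forces $i=2$,
and \eqref{C1} fails because $M_2=22$, so there is no non-zero map.
The last example in the arXiv version of \cite{CP} asserts a map for
the mirror image of the second pair; the two coordinates of $\mu$
appear to have been interchanged there.

\section{Specht modules}

Let $\lambda$ and $\mu$ be partitions of $m$ with at most three parts,
and let $S^\lambda$ and $S^\mu$ be the corresponding Specht modules for
the symmetric group $\Sigma_m$. For $p\geq3$, Carter and Lusztig
\cite[Theorem 3.7]{CL} proved that
$$\Hom_{k\Sigma_m}(S^\lambda,S^\mu)\cong
\Hom_{\GL_3}(\nabla(\lambda),\nabla(\mu)).$$
The right-hand side is unchanged on restriction to $\SL_3(k)$, since
the centre acts on both modules by the same character. So the
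application made in \cite[Section 11]{CP} takes the following explicit
form.

\begin{corollary}
Let $p\geq3$, and put $a=\lambda_1-\lambda_2$,
$b=\lambda_2-\lambda_3$, $r=\lambda_1-\mu_1$ and $s=\mu_3-\lambda_3$.
Interchange $(a,r)$ and $(b,s)$ if necessary so that $r\geq s$. Then
$\Hom_{k\Sigma_m}(S^\lambda,S^\mu)$ is one-dimensional if $s\geq0$ and
the criterion of Theorem \ref{main} holds, and is zero otherwise.
\end{corollary}

\end{document}
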